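\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{On Fredholm Pfaffians, triangular factorisations and traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Akhiezer-Kac expansions of Bothner and Jaconelli for Fredholm Pfaffians with a Hankel composition or truncated Wiener-Hopf main kernel. Factorising the matrix kernel reduces each Pfaffian to two scalar determinants, whose asymptotics are then read off from traces of powers. No Riemann-Hilbert problem is needed, and the hypotheses are weakened.
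\end{abstract}

\maketitle

\section{Introduction}

The main results of Bothner and Jaconelli, \cite[Theorems 3.4 and 4.6]{BJ}, are large gap expansions, constant term included, for four families of Fredholm Pfaffians. They are obtained from two Riemann-Hilbert problems by nonlinear steepest descent. In this paper we prove all four with two elementary tools. The first is the factorisation of block operators, together with the commutation formula
\begin{equation}\label{comm}
	\det(I-AT)=\det(I-TA).
\end{equation}
It holds for bounded operators $A,T$ between Hilbert spaces whenever both products are trace class, cf. \cite{D} and \cite[Section 3.1]{DG}. This tool expresses each Pfaffian through two scalar determinants $d_+$ and $d_-$. The second is the series
\begin{equation}\label{log}
	\ln\det(I-T)=-\sum_{n=1}^{\infty}\frac{1}{n}\tr T^n,\qquad T\ \textnormal{trace class},\ \ \|T\|<1.
\end{equation}
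The traces that make up $d_+/d_-$ follow from one linear substitution, and those that make up $d_+d_-$ from an identity of Kac, which we reprove. Besides Fourier analysis, only textbook properties of traces and determinants are used.

\begin{rem}
Evaluating \eqref{log} through the extrema of a random walk is the method of Kac \cite{Ka}. FitzGerald, Tribe and Zaboronski \cite{FTZ} carried it over to Pfaffians of orthogonal derived type, for both of our kernel classes, when the kernel is built from a probability density. Their paper is the closest to ours in method. They also reach critical and supercritical parameter values, which we do not consider. What we add is the factorisation \eqref{tri} and its symplectic companions, which remove all finite-size correction determinants, and a way of summing \eqref{log} that needs neither positivity nor a small $L^1$ norm.
\end{rem}

We now fix the setting. Call a $2\times2$ block operator $M=[M_{jk}]$ \textit{admissible} if its diagonal entries are trace class and its off-diagonal entries are Hilbert-Schmidt. For such $M$ put
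\begin{equation}\label{Det}
	\Det(I-M):=\det\big((I-M)\e^{M}\big)\e^{-\tr M_{11}-\tr M_{22}}.
\end{equation}
This equals $\det(I-M)$ when $M$ is trace class. For the operators below it is the square of the regularised Fredholm Pfaffian, cf. \cite[Appendix B]{OQR}, and like \cite{BJ} we state all results for this square.

Let $\Delta=(a_1,a_2)$ be a bounded interval or a half-line $(t,\infty)$. In the first case set $\rho:=1$. In the second, fix any bounded positive $\rho\in L^2(\R)$ with $1/\rho$ polynomially bounded. The Hilbert spaces
\begin{equation*}
	X:=\rho L^2(\Delta)\ \subset\ L^2(\Delta)\ \subset\ Y:=\rho^{-1}L^2(\Delta),
\end{equation*}
normed by $\|f/\rho\|_{L^2}$ and $\|\rho f\|_{L^2}$, are dual to each other under $\int_{\Delta}fg$, and $1\in Y$. We identify integral operators with their kernels, write $T^{\ast}(x,y):=T(y,x)$ and $(f\otimes g)(x,y):=f(x)g(y)$, and take derivatives in the weak sense. The kernel $\epsilon(x,y):=\frac12\textnormal{sgn}(x-y)$ defines a Hilbert-Schmidt operator $\epsilon=-\epsilon^{\ast}:X\to Y$, and
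\begin{equation}\label{eps}
	\epsilon Df=f-\tfrac12\big(f(a_1)+f(a_2)\big)\qquad\textnormal{whenever}\ \ Df\in L^1(\Delta).
\end{equation}
Finally, $\hat f(\lambda):=\int_{\R}f(y)\e^{-\im\lambda y}\d y$.

\section{Main objectives and first result}

A real skew-symmetric kernel $H$ on $\Delta\times\Delta$ determines a \textit{main kernel} $S:=\partial_xH$ and a third kernel $G:=-\partial_yS$. Two block operators are built from these.

\subsection*{The symplectic derived class} Here
\begin{equation}\label{symp}
	M=\begin{bmatrix}S&G\\ H&S^{\ast}\end{bmatrix}\ \ \textnormal{on}\ \ L^2(\Delta)\oplus L^2(\Delta),\qquad D_M:=\det(I-M).
\end{equation}
In our two examples $M$ will be trace class, and the aim is to write $D_M=\frac14(d_++d_-)^2$.

\subsection*{The orthogonal derived class} Here
\begin{equation}\label{orth}
	M=\begin{bmatrix}S&G\\ H-\epsilon&S^{\ast}\end{bmatrix}\ \ \textnormal{on}\ \ X\oplus Y,\qquad D_{M,2}:=\Det(I-M),
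\end{equation}
and the aim is $D_{M,2}=d_+^2$. Conjugation by $\textnormal{diag}(\rho,\rho^{-1})$ turns \eqref{orth} into the weighted operator of \cite{BJ}. On a half-line, \cite{BJ} also describes $D_M$ and $D_{M,2}$ as limits of their truncations to $(t,a_2)$, which gives the same numbers by Lemma \ref{mult}. One statement covers both orthogonal examples.

\begin{prop}\label{P0} Let $B$ be a real symmetric kernel such that $B:Y\to X$ is trace class and $B_1:=\partial_xB$ is Hilbert-Schmidt from $Y$ to $X$. If
\begin{equation}\label{HB}
	H=\epsilon B+B\epsilon-B\epsilon B,
\end{equation}
then $M$ in \eqref{orth} is admissible and
\begin{equation}\label{tri}
	I-M=\begin{bmatrix}I&-B_1\\ 0&I-B\end{bmatrix}\begin{bmatrix}I&0\\ \epsilon&I\end{bmatrix}\begin{bmatrix}I-B&B_1^{\ast}\\ 0&I\end{bmatrix}.
\end{equation}
Consequently $D_{M,2}=\det(I-B)^2$, with the last determinant taken on $L^2(\Delta)$.
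\end{prop}
Condition \eqref{HB} says that $\epsilon-H=(I-B)\epsilon(I-B)$. So Proposition \ref{P0} is an operator version of the rule $\textnormal{Pf}(CAC^{\top})=\det C\,\textnormal{Pf}A$.

\section{Hankel composition type and second results}

Let $\Delta=(t,\infty)$ and let $\phi:\R\to\R$ be locally absolutely continuous with
\begin{equation}\label{Hdec}
	|\phi(x)|+|D\phi(x)|\leq C\e^{-a|x|}\quad\textnormal{a.e., for some}\ C,a>0.
\end{equation}
Put $\Phi(x):=\int_x^{\infty}\phi(z)\d z$ and, on $L^2(t,\infty)$,
\begin{equation*}
	B(x,y):=\phi(x+y-t),\qquad Q:=B^2,\qquad d_{\pm}:=\det(I\mp B).
\end{equation*}
Thus $Q(x,y)=\int_0^{\infty}\phi(x+u)\phi(u+y)\d u$. That $B$ is trace class is checked in Section \ref{sH}.

\subsection*{In the symplectic derived class} The main kernel is $S=\frac12Q-\frac14\phi\otimes\Phi$, with
\begin{equation}\label{H4}
	H(x,y):=-\frac12\int_0^{\infty}\Phi(x+u)\phi(u+y)\d u+\frac14\Phi(x)\Phi(y).
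\end{equation}
\begin{prop} For \eqref{H4}, the operator \eqref{symp} is trace class and
\begin{equation}\label{DH4}
	D_M(t)=\tfrac14(d_++d_-)^2.
\end{equation}
\end{prop}

\subsection*{In the orthogonal derived class} The main kernel is $S=Q+\frac12\phi\otimes(1-\Phi)$, with
\begin{equation}\label{H1}
	H(x,y):=-\int_0^{\infty}\Phi(x+u)\phi(u+y)\d u+\frac12\Phi(x)\Phi(y)+\frac12\big(\Phi(y)-\Phi(x)\big).
\end{equation}
\begin{cor} For \eqref{H1}, the operator \eqref{orth} is admissible and
\begin{equation}\label{DH1}
	D_{M,2}(t)=d_+^2.
\end{equation}
\end{cor}
For the Airy function, \eqref{DH4} and \eqref{DH1} are the formul\ae\ of Sasamoto \cite{Sa} and Ferrari and Spohn \cite{FS}. Versions for general $\phi$ are in \cite{Kra,Bo}. The arguments in \cite{FS,Bo} start from a rank-one perturbation of $Q$ and differentiate in $t$. Ours starts from the block operator and keeps $t$ fixed.

\subsection*{Asymptotic results} Set $r:=-\im\hat\phi$.
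\begin{theo}\label{TH} Assume \eqref{Hdec} and $\sup_{\R}|r|<1$. Define
\begin{align*}
	s(x)&:=-\frac{1}{2\pi}\int_{\R}\ln\big(1-|r(\lambda)|^2\big)\e^{\im x\lambda}\d\lambda,\\
	\varpi&:=\int_0^{\infty}xs(x)s(-x)\d x-\frac{1}{2\pi}\int_{\R}\Im\bigg\{\frac{r'(\lambda)}{r(\lambda)}\bigg\}\ln\big(1-|r(\lambda)|^2\big)\d\lambda,
\end{align*}
where the last integrand is zero at the zeros of $r$. There is $c>0$ such that, as $t\to-\infty$,
\begin{align}
	\ln D_M(t)&=ts(0)+\varpi+2\ln\Bigg(\frac12\sqrt[4]{\frac{1+\im r(0)}{1-\im r(0)}}+\frac12\sqrt[4]{\frac{1-\im r(0)}{1+\im r(0)}}\Bigg)+\mathcal{O}\big(\e^{-c|t|}\big),\label{AH4}\\
	\ln D_{M,2}(t)&=ts(0)+\varpi+\frac12\ln\bigg(\frac{1-\im r(0)}{1+\im r(0)}\bigg)+\mathcal{O}\big(\e^{-c|t|}\big).\label{AH1}
\end{align}
\end{theo}
\begin{rem} In \cite[Theorem 3.4]{BJ} one has $|\phi(x)|,|D\phi(x)|\leq\e^{-a|x|}$ with $a>2$, and the error is stated as $\mathcal{O}(t^{-\infty})$. Then $|r|\leq2/a<1$, so Theorem \ref{TH} contains that result. The part $ts(0)+\varpi$ is the expansion of $\ln\det(I-Q)$, cf. \cite[Theorem 2.16]{Bo} and \cite{FTZ}. It is rederived below.
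\end{rem}

\section{Truncated Wiener-Hopf type and third results}

Let $\Delta=(-t,t)$ and let $\phi:\R\to\R$ be even with $(1+|u|)\phi(u)\in L^1(\R)$. Put
\begin{equation*}
	k(x):=\frac{1}{2\pi}\int_{\R}\phi(u)\e^{\im ux}\d u,\qquad Q(x,y):=k(x-y),\qquad N(x,y):=\int_0^{x-y}k(z)\d z.
\end{equation*}
The function $k$ is real, even and continuously differentiable. Let $\Pi_{\pm}$ be the projections onto the subspaces $L^2_{\pm}$ of even and odd functions in $L^2(-t,t)$, and set $d_{\pm}:=\det(I-Q\Pi_{\pm})$.

\subsection*{In the symplectic derived class} The main kernel is $S=\frac12Q$, with $H:=\frac12N$.
\begin{prop} For $H=\frac12N$, the operator \eqref{symp} is trace class and
\begin{equation}\label{DW4}
	D_M(t)=\tfrac14(d_++d_-)^2.
\end{equation}
\end{prop}

\subsection*{In the orthogonal derived class} The main kernel is $S=Q$, with $H:=N$.
\begin{cor} For $H=N$, the operator \eqref{orth} is admissible and
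\begin{equation}\label{DW1}
	D_{M,2}(t)=d_+^2.
\end{equation}
\end{cor}
For the sine kernel, \eqref{DW4} and \eqref{DW1} are classical, see \cite{Me,TW}. The use of \eqref{comm} to shrink a matrix kernel goes back to Tracy and Widom \cite{TW}, and \cite{BJ} obtains equivalent formul\ae\ for general $\phi$ by adapting their resolvent calculations.

\subsection*{Asymptotic results}
\begin{theo}\label{TWH} Assume in addition that $\phi$ is continuous, that $\sup_{\R}|\phi|<1$, and that
\begin{equation}\label{Wdec}
	|k(x)|\leq C\e^{-a|x|}\quad\textnormal{for some}\ C,a>0.
\end{equation}
Define $s(x):=-\frac{1}{\pi}\int_{\R}\ln(1-\phi(\lambda))\e^{\im x\lambda}\d\lambda$. There is $c>0$ such that, as $t\to+\infty$,
\begin{align}
	\ln D_M(t)&=-ts(0)+\frac14\int_0^{\infty}xs(x)s(-x)\d x+2\ln\bigg(\frac12\sqrt[4]{1-\phi(0)}+\frac{1}{2\sqrt[4]{1-\phi(0)}}\bigg)+\mathcal{O}\big(\e^{-ct}\big),\label{AW4}\\
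	\ln D_{M,2}(t)&=-ts(0)+\frac14\int_0^{\infty}xs(x)s(-x)\d x+\frac12\ln\big(1-\phi(0)\big)+\mathcal{O}\big(\e^{-ct}\big).\label{AW1}
\end{align}
\end{theo}
\begin{rem} In \cite[Theorem 4.6]{BJ}, analyticity of $\phi$ takes the place of \eqref{Wdec}. Section \ref{sA} shows that Theorem \ref{TWH} contains that result. The first two terms in \eqref{AW4} and \eqref{AW1} form the classical expansion of $\ln\det(I-Q)$, cf. \cite{Ka,A}, which is also rederived below.
\end{rem}

Section \ref{sT} proves Proposition \ref{P0}. The four exact formul\ae\ follow in Sections \ref{sH} and \ref{sW}, and both theorems are proved together in Section \ref{sK}. Two standard properties of determinants are recorded in Appendix \ref{app}.

\section{Proof of \eqref{tri} via block multiplication}\label{sT}

\begin{proof}[Proof of Proposition \ref{P0}] Differentiate \eqref{HB}, using $\partial_x(\epsilon T)=T$, $\partial_y(T\epsilon)=-T$ and $\partial_yB=B_1^{\ast}$. This gives
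\begin{equation*}
	S=B+B_1\epsilon(I-B),\qquad G=B_1-B_1^{\ast}+B_1\epsilon B_1^{\ast}.
\end{equation*}
So $M$ is admissible, and
\begin{equation*}
	I-M=\begin{bmatrix}(I-B_1\epsilon)(I-B)&(I-B_1\epsilon)B_1^{\ast}-B_1\smallskip\\ (I-B)\epsilon(I-B)&(I-B)(I+\epsilon B_1^{\ast})\end{bmatrix}.
\end{equation*}
This is the product in \eqref{tri}. By Lemma \ref{mult}, $D_{M,2}$ is the determinant of $I-B$ on $Y$ times its determinant on $X$. Both agree with the determinant on $L^2(\Delta)$, by \eqref{comm} applied to the inclusions $X\subset L^2(\Delta)\subset Y$.
\end{proof}

\section{Hankel composition type kernels - proof of \eqref{DH4} and \eqref{DH1}}\label{sH}

Let $B'(x,y):=(D\phi)(x+y-t)$ and $\Psi(x,y):=\Phi(x+y-t)$. Let $V:X\to Y$ have kernel $1$ for $x>y$ and $0$ otherwise. Then
\begin{equation}\label{V}
	\epsilon=\tfrac12(V-V^{\ast}),\qquad V+V^{\ast}=1\otimes1,\qquad B=-V^{\ast}B'=-B'V,\qquad\Psi=V^{\ast}B=BV,
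\end{equation}
and $B1=\Phi$, $B'1=-\phi$. For fixed $t$ we have $B'(x,y)=\mathcal{O}(\e^{-a(x+y)})$, so $B':Y\to X$ is Hilbert-Schmidt. If $E$ is multiplication by $\e^{-ax/2}$, then $B=-(V^{\ast}E)(E^{-1}B')$ is a product of Hilbert-Schmidt operators $Y\to L^2(\Delta)\to X$. Hence $B:Y\to X$ is trace class.

Substituting $\epsilon=\frac12\,1\otimes1-V^{\ast}=V-\frac12\,1\otimes1$, we find from \eqref{V} that
\begin{equation}\label{BeB}
	\epsilon B=\tfrac12\,1\otimes\Phi-\Psi,\qquad B\epsilon=\Psi-\tfrac12\,\Phi\otimes1,\qquad B\epsilon B=\Psi B-\tfrac12\,\Phi\otimes\Phi.
\end{equation}

\subsection*{The symplectic derived class}
\begin{proof}[Proof of \eqref{DH4}] By \eqref{BeB}, the kernel \eqref{H4} is $H=-\frac12B\epsilon B$. Therefore
\begin{equation*}
	M=\frac12\begin{bmatrix}B'\\ B\end{bmatrix}\epsilon\begin{bmatrix}-B&B'\end{bmatrix}
\end{equation*}
is trace class, and \eqref{comm} gives $D_M=\det\big(I-\frac12\epsilon(B'B-BB')\big)$ on $Y$. By \eqref{eps} we have $\epsilon B'=B-\frac12\,1\otimes\phi$, so $B'\epsilon B'=B'B+\frac12\,\phi\otimes\phi$. The left hand side is skew-symmetric. Taking skew-symmetric parts yields $B'\epsilon B'=\frac12(B'B-BB')$, and so
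\begin{equation*}
	D_M=\det\big(I-(\epsilon B')^2\big)=\det(I-\epsilon B')\det(I+\epsilon B').
\end{equation*}
By \eqref{V}, $\epsilon B'$ is the mean of $B$ and $VB'$, which differ by $1\otimes\phi$. Also $\det(I\mp VB')=\det(I\mp B'V)=d_{\mp}$. Lemma \ref{mean} now shows that each of the two factors equals $\frac12(d_++d_-)$.
\end{proof}

\subsection*{The orthogonal derived class}
\begin{proof}[Proof of \eqref{DH1}] By \eqref{BeB}, the kernel \eqref{H1} has the form \eqref{HB}. Apply Proposition \ref{P0}.
\end{proof}

\section{Wiener-Hopf type kernels - proof of \eqref{DW4} and \eqref{DW1}}\label{sW}

Let $Q'(x,y):=k'(x-y)$. Both $Q$ and $Q'$ are integrals of the rank-one kernels $\e^{\im ux}\e^{-\im uy}$, of trace norm $2t$, against integrable weights. So both are trace class. The operator $Q$ is symmetric and preserves parity, while $Q',N,\epsilon$ are skew-symmetric and reverse parity. By \eqref{eps}, $\epsilon Df=f$ for odd $f$. Hence
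\begin{equation}\label{par}
	N=\epsilon Q\ \ \textnormal{on}\ L^2_+,\qquad Q=\epsilon Q'\ \ \textnormal{on}\ L^2_-.
\end{equation}
Put $B:=Q\Pi_+$, with kernel $\frac12(k(x-y)+k(x+y))$. Then $N\Pi_+=\epsilon B$, and transposing gives $N\Pi_-=\Pi_+N=B\epsilon$. Thus
\begin{equation}\label{NB}
	N=\epsilon B+B\epsilon,\qquad B\epsilon B=0,
\end{equation}
the second identity by parity. In particular $N$ is trace class.

\subsection*{The symplectic derived class}
\begin{proof}[Proof of \eqref{DW4}] The trace class operator $M=\frac12\bigl[\begin{smallmatrix}Q&Q'\\ N&Q\end{smallmatrix}\bigr]$ leaves $L^2_+\oplus L^2_-$ and $L^2_-\oplus L^2_+$ invariant. The matrix $J=\bigl[\begin{smallmatrix}0&I\\ -I&0\end{smallmatrix}\bigr]$ exchanges these subspaces and $JMJ^{-1}=M^{\ast}$, so they contribute equal factors to $D_M$. On the first, \eqref{par} gives
\begin{equation*}
	M=\frac12\begin{bmatrix}I\\ \epsilon\end{bmatrix}\begin{bmatrix}Q&Q'\end{bmatrix},
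\end{equation*}
so by \eqref{comm} the factor is $\det\big(I-\frac12(Q+Q'\epsilon)\big)$ on $L^2_+$. Now $Q'\epsilon-Q$ has rank at most one, because its transpose $\epsilon Q'-Q$ maps into the constants by \eqref{eps}. The determinant of $I-Q'\epsilon$ on $L^2_+$ equals that of $I-\epsilon Q'$ on $L^2_-$, which is $d_-$ by \eqref{par}. By Lemma \ref{mean} the factor is $\frac12(d_++d_-)$.
\end{proof}

\subsection*{The orthogonal derived class}
\begin{proof}[Proof of \eqref{DW1}] By \eqref{NB}, $H=N$ has the form \eqref{HB}. Apply Proposition \ref{P0}.
\end{proof}

\section{Traces of powers - proof of \eqref{AH4},\eqref{AH1} and \eqref{AW4},\eqref{AW1}}\label{sK}

We treat both kernel types at once. Define a length $L$, operators $B_{\pm}$, a function $f$ and a signed measure $\nu$ by
\begin{equation*}
	\begin{array}{lllll}
	\textnormal{Hankel:}&L:=-t,\ \ &B_{\pm}:=\pm B,\ \ &f:=\phi,\ \ &\nu(\d v):=\phi(v)\d v,\smallskip\\
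	\textnormal{Wiener-Hopf:}\ \ &L:=2t,&B_{\pm}:=Q\Pi_{\pm},\ \ &f:=k,&\nu:=\delta_0.
	\end{array}
\end{equation*}
The function $\kappa(w):=\int f(w+v)\nu(\d v)$ is real, even, continuous and exponentially decaying. Its Fourier transform is $|r|^2$, respectively $\phi$, and is integrable. Put $\sigma_n:=\frac1n\kappa^{\ast n}$, where $\kappa^{\ast n}$ is the $n$-fold convolution. Fix $\delta:=a/3$ and $\theta\in(0,1)$ with $|\hat f|\leq\theta$. From now on $L\geq1$, and the constants $C$ and $\Lambda\geq2$ may change from line to line but never depend on $n$ or $L$.

Up to a reflection, $B_{\pm}$ are compressions of convolution by $f$. So $B_{\pm}$ and $Q$ are self-adjoint with norm at most $\theta$. Their squared Hilbert-Schmidt norms are at most $\int_t^{\infty}(x-t)\phi(x)^2\d x$, respectively $L\|k\|_{L^2}^2$. Both bounds are $\mathcal{O}(L)$, whence
\begin{equation}\label{crude}
	|\tr Q^n|+|\tr B_+^n|+|\tr B_-^n|\leq CL\theta^n,\qquad n\geq2.
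\end{equation}
Moreover $d_{\pm}=\det(I-B_{\pm})>0$ and $d_+d_-=\det(I-Q)$. With $\omega:=\ln(d_-/d_+)$, the four exact formul\ae\ read
\begin{equation}\label{master}
	\ln D_M=\ln\det(I-Q)+2\ln\cosh\frac{\omega}{2},\qquad\ln D_{M,2}=\ln\det(I-Q)-\omega.
\end{equation}
All operators here are trace class with continuous kernels, so their traces are integrals over the diagonal, cf. \cite[Theorem 3.9]{S}.

\subsection*{The traces in $\omega$}
\begin{lem}\label{twist} Let $\beta_n:=\tr(B_+^n-B_-^n)$. Up to an error of at most $\Lambda^n\e^{-\delta L}$,
\begin{equation*}
	\beta_n=\tfrac12\big(1-(-1)^n\big)\hat f(0)^n\ \ \textnormal{(Hankel)},\qquad\beta_n=\tfrac12\hat f(0)^n\ \ \textnormal{(Wiener-Hopf)}.
\end{equation*}
\end{lem}
\begin{proof} In the Hankel case $\beta_n=0$ for even $n$. For odd $n$, after translating $\Delta$ to $(0,\infty)$,
\begin{equation*}
	\tfrac12\beta_n=\tr B^n=\int_{(0,\infty)^n}\prod_{j=1}^nf(u_j)\,\d x,\qquad u_j:=x_j+x_{j+1}-L,\quad x_{n+1}:=x_1.
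\end{equation*}
In the Wiener-Hopf case $\Pi_+-\Pi_-$ is the reflection $x\mapsto-x$, so
\begin{equation*}
	\beta_n=\tr Q^n(\Pi_+-\Pi_-)=\int_{(-t,t)^n}\prod_{j=1}^nf(u_j)\,\d x,\qquad u_j:=x_j-x_{j+1},\quad x_{n+1}:=-x_1.
\end{equation*}
In both integrals the map $x\mapsto u$ has Jacobian $2$. Its inverse expresses $2x_j-L$, respectively $2x_j$, as a sum $\pm u_1\pm\cdots\pm u_n$. The image of the domain therefore contains the set $\{\sum_j|u_j|<L\}$. So each integral differs from $\frac12\hat f(0)^n$ by at most $\frac12\e^{-\delta L}\big(\int|f(u)|\e^{\delta|u|}\d u\big)^n$.
\end{proof}

\subsection*{The traces in $\ln\det(I-Q)$}
On the hyperplane $w_1+\cdots+w_n=0$, let $\langle\,\cdot\,\rangle$ denote integration against the signed measure $\prod_{j=1}^n\kappa(w_j)\,\d w_1\cdots\d w_{n-1}$. This measure is invariant under permutations and under $w\mapsto-w$, and $\langle1\rangle=n\sigma_n(0)$. Put
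\begin{equation*}
	W_0:=0,\qquad W_j:=w_1+\cdots+w_j,\qquad m_j(w):=\max(W_0,\ldots,W_j).
\end{equation*}
The next lemma is Kac's identity \cite{Ka}, with the proof that he credits to Dyson; see also \cite{Sp}. Positivity of $\kappa$ plays no role in it.

\begin{lem}\label{Kac} We have $\ \displaystyle2\langle m_{n-1}\rangle=n\sum_{j=1}^{n-1}\int_0^{\infty}x\sigma_j(x)\sigma_{n-j}(x)\d x$.
\end{lem}
\begin{proof} Let $1\leq j<n$. Where $W_j\leq0$ we have $m_j=m_{j-1}$. Where $W_j>0$ we have $m_j=w_1+m_{j-1}(w_2,\ldots,w_j)$. The indicator $\chi$ of $\{W_j>0\}$ is symmetric in $w_1,\ldots,w_j$, and so
\begin{equation*}
	\langle m_j-m_{j-1}\rangle=\langle\chi w_1\rangle=\frac1j\langle\chi W_j\rangle=\frac1j\int_0^{\infty}x\kappa^{\ast j}(x)\kappa^{\ast(n-j)}(-x)\d x=(n-j)\int_0^{\infty}x\sigma_j(x)\sigma_{n-j}(x)\d x.
\end{equation*}
Sum over $j$, and add the same sum with $j$ replaced by $n-j$.
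\end{proof}

\begin{lem}\label{closed} Up to an error of at most $\Lambda^n\e^{-\delta L}$,
\begin{equation}\label{trQ}
	\frac1n\tr Q^n=L\sigma_n(0)-\sum_{j=1}^{n-1}\int_0^{\infty}x\sigma_j(x)\sigma_{n-j}(x)\d x+\frac{\gamma_n}{n},
\end{equation}
where $\gamma_n=-\frac{1}{2\pi}\int_{\R}\Im(r'\bar r)|r|^{2n-2}\d\lambda$ in the Hankel case and $\gamma_n=0$ in the Wiener-Hopf case.
\end{lem}
\begin{proof} Translate the left endpoint of $\Delta$ to $0$. The Hankel composition kernel becomes $Q(x,y)=\int_{v>x-L}\phi(y-x+v)\phi(v)\d v$. So in both cases, with indices modulo $n$,
\begin{equation*}
	\tr Q^n=\int\prod_{j=1}^nf(x_{j+1}-x_j+v_j)\,\nu(\d v_j)\,\d x_j\qquad\textnormal{over}\ \ \{x_j>0,\ x_j-v_j<L\ \ \textnormal{for all}\ j\}.
\end{equation*}
Put $w_j:=x_{j+1}-x_j$ and $w_j':=w_j+v_j-v_{j+1}$, with partial sums $W_j$ and $W_j'$. Then $x_j=x_1+W_{j-1}$ and $x_j-v_j=x_1-v_1+W'_{j-1}$. For given $w$ and $v$, the variable $x_1$ thus runs through an interval of length $(L-Z)_+$, where
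\begin{equation*}
	Z:=m_{n-1}(-w)+m_{n-1}(w')-v_1.
\end{equation*}
Let $\d\mu:=\prod_{j=1}^nf(w_j+v_j)\nu(\d v_j)\,\d w_1\cdots\d w_{n-1}$. We obtain
\begin{equation}\label{split}
	\tr Q^n=\int(L-Z)_+\d\mu=\int(L-Z)\d\mu+\int(Z-L)_+\d\mu.
\end{equation}

For the last term, put $u_j:=w_j+v_j$ and $\Sigma:=\sum_j(|u_j|+|v_j|)$. Then $|Z|\leq2\Sigma$, and so $(Z-L)_+\leq\delta^{-1}\e^{-\delta L}\e^{2\delta\Sigma}$. Bounding the factor $|f(u_n)|\e^{2\delta|u_n|}$ by its supremum and integrating the others gives $\int\e^{2\delta\Sigma}\d|\mu|\leq\Lambda^n$. This is the stated error, and it also shows that all our integrals converge absolutely.

For the first term, integrate out $v$ at fixed $w$, which turns $\mu$ into the measure of $\langle\,\cdot\,\rangle$. The same happens at fixed $w'$, because $w\mapsto w'$ is a translation of the hyperplane and $f(w_j+v_j)=f(w_j'+v_{j+1})$. Hence
\begin{equation*}
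	\int(L-Z)\d\mu=Ln\sigma_n(0)-2\langle m_{n-1}\rangle+\int v_1\d\mu,
\end{equation*}
and Lemma \ref{Kac} gives \eqref{trQ} with $\gamma_n=\int v_1\d\mu$. This vanishes if $\nu=\delta_0$. In the Hankel case it is $(\kappa_1\ast\kappa^{\ast(n-1)})(0)$, where $\kappa_1(w):=\int v\phi(w+v)\phi(v)\d v$ has Fourier transform $-\im r\overline{r'}$. Fourier inversion and taking real parts give the stated value.
\end{proof}

\subsection*{Summation}
The errors $\Lambda^n\e^{-\delta L}$ are not summable in $n$. We use them only for $n$ up to a small multiple of $L$, and use \eqref{crude} beyond.

\begin{proof}[Proof of \eqref{AH4},\eqref{AH1} and \eqref{AW4},\eqref{AW1}] We have $\hat\sigma_n=\frac1n\hat\kappa^n$ and $\hat\sigma_n'=\hat\kappa^{n-1}\hat\kappa'$, where $|\hat\kappa|\leq\theta$, $\hat\kappa\in L^1$ and $\hat\kappa'\in L^2$. In the Hankel case also $r,r'\in L^2$. By Plancherel's theorem and Fourier inversion,
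\begin{equation}\label{sig}
	\|\sigma_n\|_{L^{\infty}}+\|\sigma_n\|_{L^2}+\|x\sigma_n\|_{L^2}+|\gamma_n|\leq C\theta^n.
\end{equation}
Let $e_n$ be the error in \eqref{trQ}, or the error in Lemma \ref{twist}. By those lemmas and by \eqref{crude},\eqref{sig},
\begin{equation*}
	|e_n|\leq\Lambda^n\e^{-\delta L}\ \ (n\geq1),\qquad|e_n|\leq C(L+n)\theta^n\ \ (n\geq2).
\end{equation*}
Use the first bound for $n\leq n_0:=\delta L/(2\ln\Lambda)$ and the second for $n>n_0$. As $L\to\infty$, this gives
\begin{equation*}
	\sum_{n=1}^{\infty}|e_n|\leq2\e^{-\delta L/2}+\mathcal{O}\big(L\theta^{n_0}\big)=\mathcal{O}\big(\e^{-cL}\big)\quad\textnormal{for some}\ c>0.
\end{equation*}
By \eqref{sig}, the series $\sum_n\sigma_n$ converges absolutely, in $L^{\infty}$ and in $L^2((1+x^2)\d x)$, to the even function
\begin{equation*}
	\sigma(x):=-\frac{1}{2\pi}\int_{\R}\ln\big(1-\hat\kappa(\lambda)\big)\e^{\im x\lambda}\d\lambda.
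\end{equation*}
So \eqref{log} and \eqref{trQ} yield
\begin{equation}\label{DQ}
	\ln\det(I-Q)=-L\sigma(0)+\int_0^{\infty}x\sigma(x)\sigma(-x)\d x-\sum_{n=1}^{\infty}\frac{\gamma_n}{n}+\mathcal{O}\big(\e^{-cL}\big).
\end{equation}
In the Hankel case $\sigma=s$ and $\sum_n\gamma_n/n=\frac{1}{2\pi}\int\Im(r'/r)\ln(1-|r|^2)\d\lambda$, so the main part of \eqref{DQ} is $ts(0)+\varpi$. In the Wiener-Hopf case $\sigma=\frac12s$, so it is $-ts(0)+\frac14\int_0^{\infty}xs(x)s(-x)\d x$.

Likewise $\omega=\sum_n\beta_n/n$ by \eqref{log}, and $\hat f(0)$ equals $\im r(0)$, respectively $\phi(0)$. By Lemma \ref{twist}, up to $\mathcal{O}(\e^{-cL})$,
\begin{equation}\label{om}
	\omega=\frac12\ln\bigg(\frac{1+\im r(0)}{1-\im r(0)}\bigg)\ \ \textnormal{(Hankel)},\qquad\omega=-\frac12\ln\big(1-\phi(0)\big)\ \ \textnormal{(Wiener-Hopf)}.
\end{equation}
Inserting \eqref{DQ} and \eqref{om} into \eqref{master} proves all four expansions.
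\end{proof}

\section{Comment about the analyticity assumption}\label{sA}

In \cite[Theorem 4.6]{BJ}, $\phi$ is real and even, $\phi$ and $u\phi(u)$ lie in $L^1(\R)\cap L^{\infty}(\R)$, and $|\phi|<1$ on $\R$. Further, $\phi$ is analytic in a neighbourhood $U$ of $\R$ and tends to zero at infinity within $U$. The proof given there takes $U$ to contain a horizontal strip, and Remark \ref{strip} shows that the hypothesis has to be read in this way. Then $\sup_{\R}|\phi|<1$ and $\phi$ is bounded on a closed strip about $\R$. So the following lemma places that theorem inside Theorem \ref{TWH}.

\begin{lem} If $\phi$ is even, analytic and bounded on $|\Im z|\leq b$, where $b>0$, and $u\phi(u)\in L^1(\R)$, then \eqref{Wdec} holds with $a=b/2$.
\end{lem}
\begin{proof} Let $x>0$ and $\eta\in(0,1]$. Since $1-\e^{-\eta^2u^2}\leq\eta|u|$, inserting the factor $\e^{-\eta^2u^2}$ into the integral for $k(x)$ changes it by $\mathcal{O}(\eta)$. Moving the contour to $\R+\im b$ shows that the new integral is $\mathcal{O}(\eta^{-1}\e^{-bx})$. Take $\eta=\e^{-bx/2}$, and recall that $k$ is even.
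\end{proof}

\begin{rem}\label{strip} For an arbitrary open set $U\supset\R$ the expansions fail. The entire function $\phi(u)=\frac12\e^{-u^2}\sin(\e^{3u^2})$ meets all the conditions with $U=\{z:|\phi(z)|<\e^{-|z|^2}\}$. By Plancherel's theorem, $\int_0^{\infty}xs(x)s(-x)\d x$ is a positive multiple of
\begin{equation*}
	\iint\frac{|\ln(1-\phi(u))-\ln(1-\phi(v))|^2}{(u-v)^2}\d u\,\d v.
\end{equation*}
Consider the intervals $I_j:=\{u>0:\,2\pi j<\e^{3u^2}<2\pi(j+1)\}$, $j\geq1$. We have $\phi\leq0$ on a fixed proportion of $I_j$, and $\phi\geq cj^{-1/3}$ on another. So $I_j\times I_j$ contributes at least $c'j^{-2/3}$, and the constant term in \eqref{AW4},\eqref{AW1} would be infinite.
\end{rem}

\begin{appendix}
\section{Two properties of determinants}\label{app}

We rely on the following facts from \cite[Theorems 3.4, 3.5 and 9.2]{S}. The Fredholm determinant is multiplicative and continuous in trace norm. The map $M\mapsto\det((I-M)\e^M)$ is continuous in Hilbert-Schmidt norm, and equals $\det(I-M)\e^{\tr M}$ for trace class $M$.

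\begin{lem}\label{mult} Norm the admissible operators by the sum of the trace norms of the diagonal entries and the Hilbert-Schmidt norms of the off-diagonal ones. Then \eqref{Det} is continuous and multiplicative. For block triangular $M$ it equals $\det(I-M_{11})\det(I-M_{22})$.
\end{lem}
\begin{proof} Continuity follows from the quoted facts. Products of admissible operators are admissible and depend continuously on their factors. Both algebraic claims hold when all entries are trace class, and they extend by approximating the off-diagonal entries with finite rank operators.
\end{proof}

\begin{lem}\label{mean} If $T_0,T_1$ are trace class and $T_1-T_0$ has rank at most one, then
\begin{equation*}
	\det\big(I-\tfrac12(T_0+T_1)\big)=\tfrac12\big(\det(I-T_0)+\det(I-T_1)\big).
\end{equation*}
\end{lem}
\begin{proof} Put $F:=T_1-T_0$. If $I-T_0$ is invertible, then $\det(I-T_0-zF)=\det(I-T_0)\big(1-z\tr((I-T_0)^{-1}F)\big)$ is affine in $z$. The general case follows by replacing $T_0$ with $\zeta T_0$ and letting $\zeta\uparrow1$.
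\end{proof}
\end{appendix}

\end{document}
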